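\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,url}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\tl}{\tilde{\lambda}}
\newcommand{\tf}{\tilde{f}}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}
\title[The Galois group of the scattering equations]{The Galois group of the scattering equations\\ in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The scattering equations attach $(n-3)!$ points of $\M_{0,n}$ to the momenta of $n$ massless particles.
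In four-dimensional spacetime these points fall into helicity sectors, whose sizes are Eulerian numbers.
Formulas in radicals are known for $n\leq 6$.
We prove that the Galois group is the product of the full symmetric groups on the sectors.
Hence for $n\geq 7$ only the two classical rational solutions can be written in radicals.
We also expand every solution in a convergent Puiseux series at the multi-Regge limit, with exponents read off from a lattice path.
This disproves the scaling conjecture of Duhr and Liu for all $n\geq 6$, and it shows that the sectors merge in dimension five.
\end{abstract}

\maketitle

The {\bf scattering equations} for null vectors $k_1,\hdots,k_n\in\C^D$ with sum zero are
\[
\sum_{b\neq a}\frac{s_{ab}}{\sigma_a-\sigma_b} \ = \ 0 \quad\text{ for } a=1,\hdots,n, \qquad \text{where } s_{ab}=2\,k_a\cdot k_b .
\]
The unknowns are $n\geq 4$ distinct punctures $\sigma_a\in\P^1$ up to M\"obius transformations, that is, a point of $\M_{0,n}$.
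Cachazo, He and Yuan \cite{CHYamp} wrote the tree amplitudes of gluons and gravitons as sums over the solutions.
For generic momenta there are $(n-3)!$ of these \cite{CHYklt, DG}, an instance of the count of critical points of a product of powers of linear forms \cite{OT, Var}.
See \cite{Lam} for an introduction.

The physical case $D=4$ has more structure. Here the solutions split into $n-3$ \emph{helicity sectors}, which support the twistor string formulas of \cite{RSV}.
Spradlin and Volovich \cite{SV} conjectured that their sizes are the Eulerian numbers, and this was proved in \cite{CHY3}.
Their algebraic geometry is studied in \cite{EPS}.
The two outer sectors each consist of one rational solution, known since work of Fairlie and Roberts; see \cite[\S 7]{DG}.
Weinzierl \cite{Wei} asked whether the other solutions are rational too. He showed that this fails for $n=6$, and constructed the four remaining solutions explicitly as algebraic functions.
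For $n\geq 7$ no such formulas have been found, and to our knowledge it was open whether they exist.
This is a question about a Galois group. We determine that group for every $n$: all permutations that preserve the sectors occur.
In particular, formulas in radicals stop at $n=6$.

One can still look for explicit solutions in special regions.
Kalousios \cite{Kal} solved the equations on a two-parameter family of momenta, and Cachazo, Mizera and Zhang \cite{CMZ} found a region in which all solutions are real.
Degenerations are used to count and compute solutions in \cite{ABF, BBT}.
Duhr and Liu \cite{DL} studied the \emph{multi-Regge limit}, in which the particles produced in a collision have widely separated rapidities.
They found the leading terms of one solution for each choice of helicities, which were applied to gravity in \cite{Liu}.
They conjectured that in every solution the punctures scale like the light-cone momenta \cite[Conjecture 2]{DL}.
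We construct all $(n-3)!$ solutions near this limit, and find that exactly $2^{n-4}$ of them scale in this way. The others involve fractional powers.

Section~\ref{sec:background} reviews helicity sectors and the soft limits that are used to count them.
In Section~\ref{sec:galois} we compute the Galois group in four dimensions.
Section~\ref{sec:regge} contains the series solutions and the counterexamples to the conjecture of Duhr and Liu.
In Section~\ref{sec:higher} we combine the two results to find the Galois group in each dimension $D\geq 5$.

\section{Background on helicity sectors and soft limits}\label{sec:background}

The facts in this section are known \cite{CHY3, CHYklt, DG, RSV}. We include proofs, because we will need to follow individual solutions through the constructions.
A solution is {\bf nondegenerate} if it is isolated and has multiplicity one.
For $I\subseteq\{1,\hdots,n\}$, let $s_I$ be the square of $\sum_{a\in I}k_a$.

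\begin{prop}\label{prop:count}
If $s_I\neq 0$ whenever $2\leq |I|\leq n-2$, then the scattering equations have exactly $(n-3)!$ solutions, counted with multiplicity.
\end{prop}

\begin{proof}
The solutions are the zeros of $\sum_{a<b}s_{ab}\,d\log(\sigma_a-\sigma_b)$.
This form is a section of the logarithmic cotangent bundle of $\overline{\M}_{0,n}$, and its residues along the boundary divisors are the numbers $s_I$.
So its zero scheme is a complete subscheme of the affine variety $\M_{0,n}$, and is therefore finite.
Its length is the top Chern number of the bundle, which is $|\chi(\M_{0,n})|=(n-3)!$.
\end{proof}

Let $\omega$ be the $\C^D$-valued one-form on $\P^1$ with simple poles at the punctures and residues $k_1,\hdots,k_n$.
As the residues are null, the quadratic differential $\omega\cdot\omega$ has at most simple poles. The scattering equations say that these poles are absent.
Since $\P^1$ has no non-zero holomorphic quadratic differentials,
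\begin{equation}\label{eq:null}
\sigma \text{ is a solution} \quad\Longleftrightarrow\quad \omega\cdot\omega=0 .
\end{equation}

Now let $D=4$. We identify $\C^4$ with the $2\times 2$ matrices, so that $k\cdot k=\det(k)$, and write $k_a=\lambda_a\tl_a^T$ with {\bf spinors} $\lambda_a,\tl_a\in\C^2$.
These are the columns of two $2\times n$ matrices. The space of {\bf kinematics} is
\[
\K_n \ = \ \bigl\{(\lambda,\tl) \ : \ \lambda\tl^T=0,\ \ {\rm rank}(\lambda)={\rm rank}(\tl)=2\bigr\}.
\]
It is smooth and irreducible of dimension $4n-4$, and Proposition~\ref{prop:count} applies at its generic points.
Nondegenerate solutions persist under perturbation, so there are never more than $(n-3)!$ of them.
They form a covering space of the Zariski open set $\K_n^\circ$ on which this number is attained.

Given a solution, choose a coordinate $z$ in which all punctures are finite.
Then $\omega$ equals $P(z)\,dz/\prod_a(z-\sigma_a)$, where $P$ is a matrix of binary forms of degree $n-2$.
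By \eqref{eq:null} it has rank one. Hence $P(z)=\lambda(z)\tl(z)^T$, where $\lambda(z)$ and $\tl(z)$ are pairs of forms of some degrees $d$ and $e$ with $d+e=n-2$.
Taking residues gives numbers $t_a\in\C^*$ with
\begin{equation}\label{eq:param}
\lambda_a \ = \ t_a\,\lambda(\sigma_a) \qquad\text{and}\qquad \tl_a \ = \ \frac{\tl(\sigma_a)}{t_a\prod_{b\neq a}(\sigma_a-\sigma_b)} .
\end{equation}
The rank conditions force $d,e\geq 1$.
Conversely, any tuple $(\sigma,t,\lambda(z),\tl(z))$ for which the matrices \eqref{eq:param} have rank two defines a point of $\K_n$ together with a solution.
For fixed degrees, these tuples form a Zariski open subset $Y_{d,e}$ of $\C^{4n}$.
The two pairs of forms define maps $f_\sigma,\tf_\sigma:\P^1\to\P^1$, which send $\sigma_a$ to $[\lambda_a]$ and to $[\tl_a]$.

\begin{lem}\label{lem:generic}
For generic kinematics, every solution has $\deg f_\sigma+\deg\tf_\sigma=n-2$.
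Moreover, if these degrees are $d$ and $e$, then $f_\sigma$ has $2d-2$ distinct branch values and $\tf_\sigma$ has $2e-2$.
\end{lem}

\begin{proof}
Changing the coordinate $z$, and rescaling $(t,\lambda(z),\tl(z))$ by $(c^{-1},c,c^{-1})$, moves a tuple in a four-dimensional family inside its fiber over $\K_n$.
The tuples for which one of the pairs has a common zero, or one of the maps has too few branch values, lie in a proper closed subset of $Y_{d,e}$ that is a union of such families.
Its image in $\K_n$ has dimension less than $4n-4$.
\end{proof}

\begin{Def}
The {\bf helicity sector} $\Omega_{d,e}$, where $d+e=n-2$, is the set of solutions with $\deg f_\sigma=d$ and $\deg\tf_\sigma=e$.
\end{Def}

We will compare different values of $n$ by adding $r$ soft particles, where $r\in\{1,2\}$.
Start with kinematics $\kappa\in\K_{n-r}$ in which $\lambda_1$ and $\lambda_2$ are independent.
For each $c$ with $n-r<c\leq n$, append the spinors $\lambda_c$ and $\tau_c\tl_c$, where $\tau_c$ is a small parameter.
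There is a unique correction of $\tl_1$ and $\tl_2$ that restores the equation $\lambda\tl^T=0$, and it is linear in $\tau$. Call the result $\kappa(\tau)\in\K_n$.
This process can be run backwards, so generic choices of $\kappa$, the new spinors and $\tau$ give generic points of $\K_n$.

For a solution $\sigma$ at $\kappa$, consider the binary form
\begin{equation}\label{eq:soft}
\det\bigl(\lambda_c,\lambda(z)\bigr)\cdot\det\bigl(\tl_c,\tl(z)\bigr).
\end{equation}
We call the roots of the first factor {\bf left} and those of the second factor {\bf right}.
If $\sigma\in\Omega_{d,e}$, these are the fibers $f_\sigma^{-1}([\lambda_c])$ and $\tf_\sigma^{-1}([\tl_c])$.

\begin{lem}\label{lem:soft}
Let $\sigma\in\Omega_{d,e}$ be a nondegenerate solution at $\kappa$.
For each new particle $c$, choose a simple root $\sigma_c$ of \eqref{eq:soft}, in such a way that all $n$ punctures are distinct.
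This configuration extends holomorphically in $\tau$ to one that is a nondegenerate solution at $\kappa(\tau)$ whenever all $\tau_c$ are small and non-zero.
If $i$ of the chosen roots are left and $j$ are right, then this solution lies in $\Omega_{d+j,\,e+i}$.
\end{lem}

\begin{proof}
Take all punctures to be finite, fix $\sigma_1,\sigma_2,\sigma_3$, and discard the first three equations, which follow from the others.
Divide the equation of each new particle $c$ by $\tau_c$.
At $\tau=0$ the old equations are those of $\kappa$. The left hand side of equation $c$ becomes the value at $z=\sigma_c$ of \eqref{eq:soft} divided by $\prod_{a\leq n-r}(z-\sigma_a)$.
The Jacobian matrix is block triangular with invertible diagonal blocks, so the implicit function theorem gives the extension.

Consider a sequence $\tau\to 0$ along which the two maps of the new solution have constant degrees $d'$ and $e'$.
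Represent them by coprime pairs of forms of norm one. The matrices $P(z)$ converge to $\prod_c(z-\sigma_c)\lambda(z)\tl(z)^T$.
So along a subsequence the pairs converge to $h(z)\lambda(z)$ and $\tilde h(z)\tl(z)$ for some non-zero forms $h$ and $\tilde h$.
Passing to the limit in \eqref{eq:param} gives $\tilde h(\sigma_c)\det(\tl_c,\tl(\sigma_c))=0$.
If $\sigma_c$ is left, then this determinant is non-zero, so $\tilde h(\sigma_c)=0$. In the same way, $h$ vanishes at the chosen right roots.
Thus $d'\geq d+j$ and $e'\geq e+i$. Both are equalities because $d'+e'\leq n-2=d+e+r$.
\end{proof}

\begin{cor}\label{cor:euler}
The set $\K_n^\circ$ is non-empty. For generic kinematics, the sectors are the orbits of the monodromy group, and their sizes are the Eulerian numbers given by
\[
E(d,1)=E(1,e)=1 \quad\text{ and }\quad E(d,e) \ = \ d\cdot E(d,e-1)+e\cdot E(d-1,e) \ \text{ for } d,e\geq 2.
\]
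In particular, $E(d,e)\geq de$ for $d,e\geq 2$.
\end{cor}

\begin{proof}
For $n=4$ there is one solution, and it is nondegenerate.
For $n>4$, apply Lemma~\ref{lem:soft} with $r=1$ and generic data. By induction it produces $(n-4)!\cdot(n-3)$ nondegenerate solutions, and sorting them by sector gives the recurrence.
The inequality holds for $E(2,2)=4$. If $e\geq 3$, then $E(d,e)\geq d^2(e-1)\geq de$ by induction, and the case $d\geq 3$ is symmetric.

Let $U\subseteq\K_n^\circ$ be a dense Zariski open set on which Proposition~\ref{prop:count} and Lemma~\ref{lem:generic} hold.
Over $U$ the two degrees are lower semicontinuous with constant sum, so they are locally constant.
The part of the covering with degrees $(d,e)$ is the image of a Zariski open subset of $Y_{d,e}$, so it is connected.
\end{proof}

\section{Galois groups of helicity sectors}\label{sec:galois}

Let $G_n$ be the monodromy group of the solutions over $\K_n^\circ$.
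It equals the Galois group of the scattering equations over the function field $\C(\K_n)$, and it is unchanged when $\K_n^\circ$ is replaced by a dense Zariski open subset \cite{Har}.

\begin{thm}\label{thm:galois}
For every $n\geq 4$, the Galois group of the scattering equations in four dimensions is
\[
G_n \ = \ \prod_{\substack{d+e=n-2\\ d,\,e\,\geq\, 1}}\Sym(\Omega_{d,e}).
\]
\end{thm}

Call two solutions {\bf equivalent} if they are equal or if the transposition exchanging them belongs to $G_n$.
This is an equivalence relation, and it is preserved by continuation along any path in $\K_n^\circ$.
The theorem says that each sector is a single class.
The plan is to use induction on $n$. When the direction of a soft particle circles a branch value of $f_\sigma$, two solutions trade places.
This is a transposition provided that no other solution has the same branch value, which is the content of the first lemma.
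We then connect the resulting classes by making two particles soft, in either order.

\begin{lem}\label{lem:branch}
Suppose that Theorem~\ref{thm:galois} holds for $n$. Then for generic kinematics in $\K_n$, the maps $f_\sigma$ of distinct solutions have no common branch value. The same is true of the maps $\tf_\sigma$.
\end{lem}

\begin{proof}
Choose a dense Zariski open set over which the solutions, and also the branch values of all the maps $f_\sigma$, form covering spaces.
Its fundamental group acts on both, and it acts on the solutions through $G_n$.
For a sector $\Omega=\Omega_{d,e}$ with $d\geq 2$, let $B(\Omega)$ be the set of all branch values of the maps $f_\sigma$ with $\sigma\in\Omega$.

The set $B(\Omega)$ is one orbit. Indeed, ramification at a given point $z_0$ is the condition $\det(\lambda(z_0),\lambda'(z_0))=0$.
This is a determinant in four independent linear forms on $Y_{d,e}$, so it is irreducible.
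All points $z_0\in\P^1$ are related by changes of coordinate, so the tuples in $Y_{d,e}$ with a marked ramification point form an irreducible variety.
An open subset of it maps onto the covering with fiber $B(\Omega)$.

It follows that each element of $B(\Omega)$ belongs to the same number $p$ of solutions in $\Omega$. We claim that $p=1$.
Write $E=|\Omega|$. If $e=1$ then $E=1$, so assume $e\geq 2$.
Since $G_n$ induces all permutations of $\Omega$, every $p$-element subset of $\Omega$ is the set of solutions having some particular branch value.
One solution has only $2d-2$ branch values, so
\[
\binom{E-1}{p-1} \ \leq \ 2d-2 \ < \ E-1,
\]
where the last step uses Corollary~\ref{cor:euler}. Hence $p=1$ or $p=E$.

If $p=E$, then all solutions in $\Omega$ have the same branch divisor. To rule this out, make particle $n$ soft.
Because $d,e\geq 2$, the sector contains solutions arising from left roots and from right roots.
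For a left root, the map $f_\tau$ of the new solution converges to a map of degree $d$ with $2d-2$ distinct branch values. So its branch divisor has a reduced limit.

For a right root $\sigma_n$, the proof of Lemma~\ref{lem:soft} shows that the forms defining $f_\tau$ converge, after scaling, to $(z-\sigma_n)\lambda(z)$. Here $\lambda(z)$ defines a map $f$ of degree $d-1$.
The limit of their Wronskians is divisible by $(z-\sigma_n)^2$, so at least two ramification points of $f_\tau$ tend to $\sigma_n$.
Choose a coordinate on the target in which $f(\sigma_n)$ is finite. Near $\sigma_n$ we then have
\[
f_\tau(z) \ = \ u_\tau(z)+\frac{c_\tau}{z-z_\tau},
\]
where $z_\tau\to\sigma_n$, $c_\tau\to0$, and the holomorphic functions $u_\tau$ converge to $f$.
At a ramification point, $c_\tau=u_\tau'(z)(z-z_\tau)^2$, and so $f_\tau(z)=u_\tau(z)+u_\tau'(z)(z-z_\tau)$.
Thus two branch values tend to $f(\sigma_n)$, and the limit of the branch divisor is not reduced. This proves that $p=1$.

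It remains to compare two sectors $\Omega=\Omega_{d,e}$ and $\Omega'=\Omega_{d',e'}$ with $2\leq d<d'$. Note that $e\geq 2$.
Suppose that $B(\Omega)$ meets $B(\Omega')$. Being orbits, these sets are then equal.
Also, $G_n$ is transitive on $\Omega\times\Omega'$, so a solution in $\Omega'$ shares a branch value with each of the $E$ solutions in $\Omega$.
These $E$ values are distinct because $p=1$. Therefore
\[
2(n-4) \ \leq \ de \ \leq \ E \ \leq \ 2d'-2 \ \leq \ 2(n-4).
\]
Equality holds throughout, so $e'=1$ and $\Omega'$ is a single solution.
Then $|B(\Omega')|=E$, whereas $|B(\Omega)|=(2d-2)E>E$. This is a contradiction.
The statement for $\tf_\sigma$ follows by exchanging $\lambda$ and $\tl$.
\end{proof}

Take generic $\kappa\in\K_{n-1}$, generic spinors $\lambda_n,\tl_n$, and a sufficiently small $\tau\neq0$.
By Lemma~\ref{lem:soft}, the solutions at $\kappa(\tau)$ are labeled by pairs $(\sigma,\rho)$, where $\sigma$ is a solution at $\kappa$ and $\rho$ is a root of \eqref{eq:soft}.
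We call $\sigma$ the {\bf parent}. Each sector splits as $\Omega=\Omega^L\sqcup\Omega^R$, according to whether $\rho$ is left or right.

\begin{lem}\label{lem:classes}
Suppose that Theorem~\ref{thm:galois} holds for $n-1$, and let $\Omega=\Omega_{d,e}$ be a sector at $\kappa(\tau)$ with $d,e\geq 2$.
\begin{enumerate}
\item Solutions in $\Omega^L$ with the same parent are equivalent, and likewise in $\Omega^R$.
\item If two solutions in $\Omega^L$ with different parents are equivalent, then $\Omega^L$ lies in one class.
\item If one class contains $\Omega^L$ and meets $\Omega^R$, then it contains $\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
The pairs $(\sigma,\rho)$ form a covering of a dense Zariski open set $W\subseteq\K_{n-1}^\circ\times\C^2\times\C^2$. Let $\Gamma$ be its monodromy group.
The implicit function theorem in Lemma~\ref{lem:soft} applies uniformly along any finite set of loops in $W$. So for small $\tau$, the labeling makes $\Gamma$ a subgroup of $G_n$.
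It preserves $\Omega^L$ and $\Omega^R$. It acts on the parents as the whole group $G_{n-1}$, because $\pi_1(W)$ surjects onto $\pi_1(\K_{n-1}^\circ)$.

Keep $\kappa$ and $\tl_n$ fixed, and move $[\lambda_n]$ along a generic path to a branch value of $f_\sigma$, once around it, and back.
This exchanges two left roots over $\sigma$. It fixes all right roots, and by Lemma~\ref{lem:branch} it fixes the left roots over all other parents.
These transpositions generate a transitive group on the fiber of $f_\sigma$, since its source is connected. The same argument applies to $\tf_\sigma$, which proves (1).

The parents of $\Omega^L$ form the sector $\Omega_{d,e-1}$, on which $\Gamma$ induces all permutations. So if solutions over one pair of distinct parents are equivalent, the same holds for every pair. Together with (1), this gives (2).
Finally, $\Gamma$ preserves any class that contains $\Omega^L$. It is transitive on $\Omega^R$, by the transpositions above and its transitivity on $\Omega_{d-1,e}$. This gives (3).
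\end{proof}

The sector $\Omega_{2,2}$ is too small for the argument with two soft particles. For it we use the classical method of Harris \cite{Har}.

\begin{lem}\label{lem:six}
The group $G_6$ is doubly transitive on $\Omega_{2,2}$.
\end{lem}

\begin{proof}
To a tuple in $Y_{2,2}$ we associate the three-dimensional space
\[
V \ = \ \bigl\{(t_1h(\sigma_1),\hdots,t_6h(\sigma_6)) \ : \ \deg h\leq 2\bigr\} \ \subset \ \C^6 .
\]
It contains the rows of $\lambda$. The sum $\sum_a h(\sigma_a)/\prod_{b\neq a}(\sigma_a-\sigma_b)$ vanishes whenever $\deg h\leq 4$.
So by comparing dimensions, a matrix $\tl$ has the form \eqref{eq:param} if and only if its rows lie in $V^\perp$.
The space $V$ determines six points on a smooth conic, and hence it determines $\sigma\in\M_{0,6}$.
Thus two distinct solutions for the same kinematics give distinct spaces $V$ and $\hat V$.
These meet in the row space of $\lambda$, and the rows of $\tl$ are a basis of $(V+\hat V)^\perp$.

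Ordered pairs of distinct solutions in $\Omega_{2,2}$ are therefore parametrized by the following choices, subject to open conditions.
Choose two coprime pairs of quadratic forms, defining maps $f$ and $\hat f$.
Choose six points $(\sigma_a,\hat\sigma_a)$ on the curve $Z=\{f(z)=\hat f(\hat z)\}\subset\P^1\times\P^1$.
Choose $t\in(\C^*)^6$, which determines $\lambda$ and $\hat t$. Lastly, choose a basis of $(V+\hat V)^\perp$.

These choices depend on $12+6+6+4=28$ parameters. As in Lemma~\ref{lem:generic}, eight of them do not affect the kinematics, and $\dim\K_6=20$.
The choices for which $f$ and $\hat f$ have the same two branch values depend on fewer parameters, so they do not occur over generic kinematics.
For all other choices, $f$ and $\hat f$ define different quadratic extensions of $\C(\P^1)$, so $Z$ is irreducible.
These curves form a flat family over an irreducible base, and hence the space of remaining choices is irreducible.
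It follows that the covering formed by ordered pairs of distinct solutions in $\Omega_{2,2}$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:galois}]
A sector with $d=1$ or $e=1$ has one element. This settles $n=4$ and $n=5$.
For $n=6$, Lemma~\ref{lem:classes}(1) gives a transposition in $\Omega_{2,2}$, and Lemma~\ref{lem:six} gives all the others.

Let $n\geq7$, assume the theorem for $n-1$, and let $\Omega=\Omega_{d,e}$ with $d,e\geq 2$.
After exchanging $\lambda$ and $\tl$ if necessary, we have $e\geq 3$.
Add two soft particles $x$ and $y$, with generic spinors, to generic kinematics $\kappa\in\K_{n-2}$.
Consider the triples $(\sigma,\rho,\eta)$, where $\sigma$ is a solution at $\kappa$, and $\rho$ and $\eta$ are roots of \eqref{eq:soft} for $x$ and $y$.
By Lemma~\ref{lem:soft}, they extend to holomorphic families over a bidisc in $(\tau_x,\tau_y)$.
The set of $\tau$ in this bidisc with $\kappa(\tau)\in\K_n^\circ$ is the complement of a proper analytic subset, so it is connected.
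Hence the equivalence of two triples can be tested at any point of that set.

Fix a small generic $\tau_x$ and let $\tau_y$ tend to zero. This is the situation of Lemma~\ref{lem:classes}, with $y$ as the soft particle.
The parent of $(\sigma,\rho,\eta)$ is the solution for $n-1$ particles that extends $(\sigma,\rho)$.
Near $\eta$, the two maps of this parent are close to $f_\sigma$ and $\tf_\sigma$, so the root attached to $y$ is left exactly when $\eta$ is.
We write $\Omega=\Omega_y^L\sqcup\Omega_y^R$ for the resulting splitting. Exchanging $x$ and $y$ gives a second splitting $\Omega=\Omega_x^L\sqcup\Omega_x^R$, at another point of the bidisc.

Choose $\sigma\in\Omega_{d,e-2}$. Since $d\geq2$, there are left roots $\rho\neq\rho'$ for $x$ and $\eta\neq\eta'$ for $y$. The triples
\[
u=(\sigma,\rho,\eta),\qquad u'=(\sigma,\rho',\eta),\qquad u''=(\sigma,\rho,\eta')
\]
give solutions in $\Omega$. In $\Omega_x^L$, the solutions $u$ and $u'$ have the same parent, so they are equivalent.
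In $\Omega_y^L$ they have different parents. By Lemma~\ref{lem:classes}(2), all of $\Omega_y^L$ is equivalent to $u$.
The same argument with $u''$ shows that all of $\Omega_x^L$ is equivalent to $u$.

Now form a triple $v$ from a solution in $\Omega_{d-1,e-1}$, a left root for $x$, and a right root for $y$. It also gives a solution in $\Omega$.
It lies in $\Omega_x^L$, so it is equivalent to $u$. It lies in $\Omega_y^R$ as well.
By Lemma~\ref{lem:classes}(3), the sector $\Omega$ is a single class.
Thus $G_n$ contains every transposition within a sector, and by Corollary~\ref{cor:euler} it preserves the sectors.
\end{proof}

\begin{cor}\label{cor:radicals}
For $n\geq 7$, the only solutions that can be expressed in radicals over $\C(\K_n)$ are the two rational solutions in $\Omega_{1,n-3}$ and $\Omega_{n-3,1}$.
\end{cor}

\begin{proof}
Every other solution lies in a sector of size $E\geq de\geq 6$. The normal closure of its field of definition has Galois group $S_E$, which is not solvable.
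\end{proof}

\begin{example}
We have $G_6=S_4$, so the four solutions constructed in \cite{Wei} cannot be written with square roots alone.
The next groups are $G_7=S_{11}\times S_{11}$ and $G_8=S_{26}\times S_{66}\times S_{26}$. \hfill$\diamond$
\end{example}

\section{Explicit formulas near the multi-Regge limit}\label{sec:regge}

Although radicals do not suffice, all solutions can be written as convergent series. In this section $D\geq4$ is arbitrary.
Let $m=n-2$. We label two incoming particles by $A$ and $B$, and the outgoing ones by $1,\hdots,m$.
In light-cone coordinates, $k=(k^+,k^-,q)$ with $q\in\C^{D-2}$ and $k\cdot k=k^+k^--q\cdot q$. As in \cite{DL}, we take
\[
k_a=(k_a^+,k_a^-,q_a),\qquad k_A=\Bigl(-\sum_a k_a^+,\,0,\,0\Bigr),\qquad k_B=\Bigl(0,\,-\sum_a k_a^-,\,0\Bigr),
\]
where $\sum_a q_a=0$ and $k_a^+k_a^-=\mu_a$ with $\mu_a=q_a\cdot q_a$. We fix $\sigma_A=\infty$ and $\sigma_B=0$, and put
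\[
\varepsilon_a=k_{a+1}^+/k_a^+\qquad\text{and}\qquad x_a=\sigma_{a+1}/\sigma_a\qquad\text{for } a=1,\hdots,m-1 .
\]
The scattering equations depend only on $q$ and $\varepsilon$, and $x$ is a coordinate system on $\M_{0,n}$.
The {\bf multi-Regge limit} is $\varepsilon\to0$ with $q$ fixed.

Let $Q_a=q_{a+1}+\hdots+q_m$. For $2\leq a\leq m-1$, consider the quadratic polynomial
\[
R_a(w) \ = \ (wQ_{a-1}-Q_a)\cdot(wQ_{a-1}-Q_a).
\]
Call $q$ {\bf regular} if the numbers $\mu_1,\hdots,\mu_m$ and $Q_1\cdot Q_1,\hdots,Q_{m-1}\cdot Q_{m-1}$ are non-zero and each $R_a$ has two distinct roots.
This holds for generic $q$, real or complex. The roots then differ from $0$ and $1$, since $R_a(0)=Q_a\cdot Q_a$ and $R_a(1)=\mu_a$.

\begin{Def}
A {\bf path} $S$ is a choice of a subset $S_a$ of the roots of $R_a$ for each $2\leq a\leq m-1$, such that the {\bf heights}
\[
j_a \ = \ a-|S_2|-\hdots-|S_a| \qquad (1\leq a\leq m-1)
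\]
are all positive and $j_{m-1}=1$. Put $\varphi_a(w)=\prod_{\rho\in S_a}(w-\rho)$ and $\varphi_1=\varphi_m=1$. We attach to $S$ the non-zero constants
\[
c_a \ = \ -\,\frac{\varphi_a(0)\,\varphi_{a+1}(1)}{\varphi_a(1)} \qquad (1\leq a\leq m-1).
\]
\end{Def}

The heights start and end at $1$. At each step they go up by one, go down by one, or stay level in one of two ways.

\begin{thm}\label{thm:series}
Let $q$ be regular. For each path $S$ there are convergent power series $U_1,\hdots,U_{m-1}$ in $y=(y_1,\hdots,y_{m-1})$, each with constant term $1$, with the following property.
For all sufficiently small $\varepsilon\in(\C^*)^{m-1}$, the solutions of the scattering equations are exactly the points
\[
x_a \ = \ y_a\,U_a(y), \qquad\text{where}\qquad y_a^{\,j_a} \ = \ \varepsilon_a/c_a \quad\text{ for } a=1,\hdots,m-1.
\]
Different choices of $S$ and $y$ give different solutions, and all of them are nondegenerate.
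The series depend holomorphically on $q$ and the chosen roots, and the bound on $\varepsilon$ is locally uniform in $q$.
\end{thm}

The idea is to prescribe the punctures and solve for the momenta $k_a^+$. This amounts to factoring a polynomial in one variable.
For distinct non-zero $\sigma_1,\hdots,\sigma_m$, let
\[
\Pi(z)=\prod_{a=1}^m(z-\sigma_a)\qquad\text{and}\qquad H(z)=\sum_{a=1}^m q_a\,\frac{\Pi(z)}{z-\sigma_a}.
\]
The vector $H$ has degree at most $m-2$, because $\sum_a q_a=0$.

\begin{lem}\label{lem:factor}
Suppose that $H\cdot H=F^+F^-$, where $F^+$ and $F^-$ are polynomials of degree at most $m-2$. Then $\sigma$ solves the scattering equations for the momenta with
\[
k_a^+ \ = \ \frac{\sigma_aF^+(\sigma_a)}{\Pi'(\sigma_a)}\qquad\text{and}\qquad k_a^- \ = \ \frac{F^-(\sigma_a)}{\sigma_a\Pi'(\sigma_a)}.
\]
\end{lem}

\begin{proof}
Since $H(\sigma_a)=q_a\Pi'(\sigma_a)$, we have $k_a^+k_a^-=\mu_a$. The form
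\[
\omega \ = \ \Bigl(\frac{zF^+}{\Pi},\ \frac{F^-}{z\Pi},\ \frac{H}{\Pi}\Bigr)\,dz
\]
satisfies $\omega\cdot\omega=0$. Its poles are simple, and its residue at $\sigma_a$ is $k_a$.
Only the first entry can have a pole at $\infty$, and only the second can have a pole at $0$.
By the residue theorem, the residues there are $k_A$ and $k_B$. Now apply \eqref{eq:null}.
\end{proof}

To see that we obtain every solution, we need an identity of Fran\c{c}on and Viennot \cite{FV}, who encoded permutations by weighted paths of this kind.

\begin{lem}\label{lem:paths}
The sum of $j_1j_2\cdots j_{m-1}$ over all paths equals $(m-1)!$.
\end{lem}

\begin{proof}
Let $N_a(j)$ be the sum of $j_1\cdots j_a$ over all choices of $S_2,\hdots,S_a$ with positive heights and $j_a=j$. Then
\[
N_{a+1}(j) \ = \ j\cdot\bigl(N_a(j-1)+2N_a(j)+N_a(j+1)\bigr).
\]
Since $j\binom{a+1}{j}=(a+1)\binom{a}{j-1}$, induction gives $N_a(j)=a!\binom{a-1}{j-1}$. Take $a=m-1$ and $j=1$.
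\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:series}]
Normalize $\sigma_1=1$, so that $\sigma_a=x_1\cdots x_{a-1}$. We first locate the roots of $H\cdot H$ for small $x$.
Fix $a$ with $2\leq a\leq m-1$ and substitute $z=\sigma_aw$ into
\[
\frac{zH(z)}{\Pi(z)} \ = \ \sum_{b=1}^m q_b\,\frac{z}{z-\sigma_b}.
\]
For $w\neq 0,1$, the result is holomorphic in $w$ and $x$ near $x=0$. Its value at $x=0$ is
\[
q_a\,\frac{w}{w-1}+Q_a \ = \ \frac{wQ_{a-1}-Q_a}{w-1}.
\]
So each root $\rho$ of $R_a$ extends to a holomorphic function $\rho(x)$ for which $\sigma_a\rho(x)$ is a root of $H\cdot H$.
When the coordinates of $x$ are small and non-zero, these $2m-4$ roots are distinct.
The polynomial $H\cdot H$ does not vanish at $\sigma_1$ and has degree at most $2m-4$, so it has no other roots.

Let $S$ be a path. The condition $j_{m-1}=1$ says that $\sum_a|S_a|=m-2$. Hence Lemma~\ref{lem:factor} applies to
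\[
F^+(z) \ = \ \prod_{b=2}^{m-1}\ \prod_{\rho\in S_b}\bigl(z-\sigma_b\,\rho(x)\bigr).
\]
Write $\doteq$ for equality up to a factor that is holomorphic near $x=0$ and has value $1$ there.
We have $\sigma_a-\sigma_b\rho(x)\doteq-\sigma_b\rho$ for $b<a$. The same expression gives $\sigma_a(1-\rho)$ for $b=a$, and $\sigma_a$ for $b>a$.
Likewise $\Pi'(\sigma_a)\doteq\sigma_a^{m-a}\prod_{b<a}(-\sigma_b)$. With $S_1=\emptyset$, it follows that
\[
k_a^+ \ \doteq \ (-1)^{a-1}\,\varphi_a(1)\prod_{b<a}\varphi_b(0)\,(\sigma_a/\sigma_b)^{1-|S_b|}.
\]
Taking quotients of consecutive terms gives
\[
\varepsilon_a \ = \ c_a\,x_a^{\,j_a}\,u_a(x),
\]
where $u_a$ is holomorphic and $u_a(0)=1$.
The functions $y_a=x_au_a(x)^{1/j_a}$, taken with the principal root, are local coordinates at $x=0$ with the same coordinate hyperplanes as $x$.
So the inverse map has the form $x_a=y_aU_a(y)$ with $U_a(0)=1$.
In these coordinates $\varepsilon_a=c_ay_a^{j_a}$. For given small $\varepsilon$, the path $S$ therefore yields $j_1\cdots j_{m-1}$ distinct solutions.
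All of these steps are holomorphic in $q$.

The punctures and the ratios $\varepsilon_a$ determine the first entry of $\omega$ up to scale. So they determine the roots of $F^+$, and hence $S$.
By Lemma~\ref{lem:paths}, we have found $(m-1)!=(n-3)!$ distinct solutions.

To finish, we check the hypothesis of Proposition~\ref{prop:count}. After passing to the complement, we may assume that $A\notin I$.
For $T\subseteq\{1,\hdots,m\}$, write $k_T^\pm$ and $q_T$ for the sums over $T$, and $T^c$ for the complement in $\{1,\hdots,m\}$.
As $\varepsilon\to0$, the sum $k_T^+$ is dominated by its first term and $k_T^-$ by its last term.
If $B\notin I$, then $s_I=k_I^+k_I^--q_I\cdot q_I$ tends to infinity.
If $I=T\cup\{B\}$, then $T$ and $T^c$ are non-empty and $s_I=-k_T^+k_{T^c}^--q_T\cdot q_T$.
This tends to infinity unless $T=\{a+1,\hdots,m\}$ for some $a$, in which case it tends to $-Q_a\cdot Q_a\neq0$.
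Thus our list of solutions is complete, and each has multiplicity one.
\end{proof}

In four dimensions the path also determines the sector. Choose transverse coordinates with $q\cdot q=q^{(1)}q^{(2)}$, and let $k$ correspond to the matrix with rows $(k^+,q^{(2)})$ and $(q^{(1)},k^-)$.
The roots of $R_a$ are $Q_a^{(i)}/Q_{a-1}^{(i)}$ for $i=1,2$. We call them roots of the first and second kind.

\begin{cor}\label{cor:sector}
Let $D=4$. If a path contains $\ell$ roots of the second kind, then its solutions lie in $\Omega_{\ell+1,\,n-3-\ell}$.
\end{cor}

\begin{proof}
The roots of the $i$th kind give the $m-2$ roots of the coordinate $H^{(i)}$.
The two maps of the solution are $f_\sigma=zF^+/H^{(1)}$ and $\tf_\sigma=zF^+/H^{(2)}$.
Their numerators have degree $m-1$, and the numbers of common roots that cancel are $m-2-\ell$ and $\ell$.
\end{proof}

Duhr and Liu work with real momenta and fix the remaining scale by $\sigma_1=k_1^+/k_1^\perp$, where $k_1^\perp$ is the transverse momentum written as a complex number.
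Their Conjecture~2 states that every solution then satisfies
\begin{equation}\label{eq:DL}
\sigma_a \ = \ O(k_a^+)\qquad\text{for } a=1,\hdots,m
\end{equation}
in the multi-Regge limit, and more generally in all quasi-multi-Regge limits \cite[\S3.2]{DL}.

\begin{cor}\label{cor:DL}
For regular $q$, exactly $2^{n-4}$ of the $(n-3)!$ solutions satisfy \eqref{eq:DL} as $\varepsilon\to0$.
Hence Conjecture~2 of \cite{DL} is false for every $n\geq 6$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:series}, the quotient $|\sigma_a/k_a^+|$ is asymptotic to a positive multiple of $\prod_{b<a}|\varepsilon_b|^{1/j_b-1}$.
It is bounded for every $a$ if and only if all heights equal $1$.
There are $2^{m-2}=2^{n-4}$ such paths, and each gives one solution. For $n\geq6$ this is less than $(n-3)!$.
\end{proof}

For $D=4$, the solutions of constant height are the ones whose leading terms were found in \cite[\S4.1]{DL}.
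The other solutions still have $x_a\to 0$, which agrees with the ordering of the punctures observed numerically there. It is the rate that differs.

\begin{example}($n=6$)
There are four paths with heights $(1,1,1)$. The remaining path has $S_2=\emptyset$ and contains both roots of $R_3$, so its heights are $(1,2,1)$.
Here $\varphi_3=R_3/(Q_2\cdot Q_2)$, and the two solutions on this path satisfy
\[
\frac{\sigma_2}{\sigma_1}\ \sim\ -\varepsilon_1,\qquad
\frac{\sigma_3}{\sigma_2}\ \sim\ \pm\sqrt{-\frac{Q_2\cdot Q_2}{\mu_3}\,\varepsilon_2},\qquad
\frac{\sigma_4}{\sigma_3}\ \sim\ -\frac{\mu_3}{\mu_4}\,\varepsilon_3 .
\]
For both of them, $\sigma_3/k_3^+$ grows like $\varepsilon_2^{-1/2}$. When $D=4$, they lie in $\Omega_{2,2}$. \hfill$\diamond$
\end{example}

\begin{example}($n=7$, $D=4$)
The $24$ solutions are distributed as follows.
\[
\begin{array}{c|cccc}
\text{heights} & \Omega_{1,4} & \Omega_{2,3} & \Omega_{3,2} & \Omega_{4,1}\\ \hline
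(1,1,1,1) & 1 & 3 & 3 & 1\\
(1,2,1,1) & 0 & 2 & 2 & 0\\
(1,1,2,1) & 0 & 2 & 2 & 0\\
(1,2,2,1) & 0 & 4 & 4 & 0
\end{array}
\]
The column sums are the Eulerian numbers $1,11,11,1$. Only the first row satisfies \eqref{eq:DL}. \hfill$\diamond$
\end{example}

\section{Galois groups in other dimensions}\label{sec:higher}

For $D=4$ the discriminant of $R_a$ is a square, and this is what separates the two kinds of roots. One more dimension removes the distinction.
For $D\geq5$, consider the variety of non-zero null momenta in $\C^D$ with sum zero and $s_{AB}\neq0$.
Forgetting $k_A$ and $k_B$ makes it a bundle of smooth affine quadrics over an open subset of a product of punctured null cones, so it is smooth and irreducible.
We take the Galois group over its function field.

\begin{thm}\label{thm:higher}
For every $D\geq 5$ and $n\geq4$, the Galois group of the scattering equations in dimension $D$ is the symmetric group on all $(n-3)!$ solutions.
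\end{thm}

\begin{proof}
We may assume that $n\geq5$. Take as base point momenta in a four-dimensional subspace, with $q$ regular and $\varepsilon$ small.
Define equivalence of solutions as in Section~\ref{sec:galois}, using the monodromy group in dimension $D$.
By Theorem~\ref{thm:galois}, each sector lies in one class.

The vectors $Q_1,\hdots,Q_{m-1}$ are free coordinates for $q$, and among the polynomials $R_a$ only $R_2$ involves $Q_1$.
The discriminant of $R_2$ is a non-zero multiple of the square of the component of $Q_1$ orthogonal to $Q_2$.
As a function of $Q_1$, this is a quadratic form of rank $D-3\geq2$, so it has no repeated factor.
Hence we can move $Q_1$ along a loop, keeping $q$ regular, that exchanges the two roots of $R_2$.
If $\varepsilon$ is small enough, then Theorem~\ref{thm:series} holds along the entire loop.
Its monodromy $\gamma$ sends the solutions on a path $S$ to those on the path obtained from $S$ by exchanging the two roots of $R_2$.

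For $n=5$, the permutation $\gamma$ exchanges the two solutions. Let $n\geq 6$ and $1\leq\ell\leq m-3$, and consider the sector $\Omega$ of paths with $\ell$ roots of the second kind, as in Corollary~\ref{cor:sector}.
One of these paths has $S_2=\emptyset$, $|S_3|=2$ and $|S_a|=1$ for $a\geq 4$. Its solutions are permuted by $\gamma$, so $\gamma$ preserves the class containing $\Omega$.
Among the paths of constant height in $\Omega$, there is one whose root in $S_2$ is of the first kind and one whose root in $S_2$ is of the second kind.
Their images under $\gamma$ have $\ell+1$ and $\ell-1$ roots of the second kind. So the class of $\Omega$ contains both neighboring sectors.
As this holds for every such $\ell$, all solutions are equivalent.
\end{proof}

In dimension three, each $R_a$ has a double root and some solutions collide. The nondegeneracy that we used throughout is then lost. This case is studied in \cite{CHY3}.

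\begin{question}
What is the Galois group of the distinct solutions of the scattering equations for $D=3$?
\end{question}

\begin{thebibliography}{99}

\bibitem{ABF}
D.~Agostini, T.~Brysiewicz, C.~Fevola, L.~K\"uhne, B.~Sturmfels, and S.~Telen.
\newblock Likelihood degenerations.
\newblock {\em Adv. Math.}, 414:108863, 2023.

\bibitem{BBT}
B.~Betti, V.~Borovik, and S.~Telen.
\newblock Proudfoot--Speyer degenerations of scattering equations.
\newblock arXiv:2410.03614, 2024.

\bibitem{CHY3}
F.~Cachazo, S.~He, and E.~Y. Yuan.
\newblock Scattering in three dimensions from rational maps.
\newblock {\em J. High Energy Phys.}, (10):141, 2013.

\bibitem{CHYklt}
F.~Cachazo, S.~He, and E.~Y. Yuan.
\newblock Scattering equations and Kawai--Lewellen--Tye orthogonality.
\newblock {\em Phys. Rev. D}, 90:065001, 2014.

\bibitem{CHYamp}
F.~Cachazo, S.~He, and E.~Y. Yuan.
\newblock Scattering of massless particles in arbitrary dimensions.
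\newblock {\em Phys. Rev. Lett.}, 113:171601, 2014.

\bibitem{CMZ}
F.~Cachazo, S.~Mizera, and G.~Zhang.
\newblock Scattering equations: real solutions and particles on a line.
\newblock {\em J. High Energy Phys.}, (03):151, 2017.

\bibitem{DG}
L.~Dolan and P.~Goddard.
\newblock The polynomial form of the scattering equations.
\newblock {\em J. High Energy Phys.}, (07):029, 2014.

\bibitem{DL}
C.~Duhr and Z.~Liu.
\newblock Multi-Regge kinematics and the scattering equations.
\newblock {\em J. High Energy Phys.}, (01):146, 2019. arXiv:1811.06478.

\bibitem{EPS}
Y.~El~Maazouz, A.~Pfister, and B.~Sturmfels.
\newblock Spinor-helicity varieties.
\newblock arXiv:2406.17331, 2024.

\bibitem{FV}
J.~Fran\c{c}on and G.~Viennot.
\newblock Permutations selon leurs pics, creux, doubles mont\'ees et double descentes, nombres d'Euler et nombres de Genocchi.
\newblock {\em Discrete Math.}, 28(1):21--35, 1979.

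\bibitem{Har}
J.~Harris.
\newblock Galois groups of enumerative problems.
\newblock {\em Duke Math. J.}, 46(4):685--724, 1979.

\bibitem{Kal}
C.~Kalousios.
\newblock Massless scattering at special kinematics as Jacobi polynomials.
\newblock {\em J. Phys. A}, 47:215402, 2014.

\bibitem{Lam}
T.~Lam.
\newblock Moduli spaces in positive geometry.
\newblock arXiv:2405.17332, 2024.

\bibitem{Liu}
Z.~Liu.
\newblock Gravitational scattering in the high-energy limit.
\newblock arXiv:1811.11710, 2018.

\bibitem{OT}
P.~Orlik and H.~Terao.
\newblock The number of critical points of a product of powers of linear functions.
\newblock {\em Invent. Math.}, 120(1):1--14, 1995.

\bibitem{RSV}
R.~Roiban, M.~Spradlin, and A.~Volovich.
\newblock Tree-level S matrix of Yang--Mills theory.
\newblock {\em Phys. Rev. D}, 70:026009, 2004.

\bibitem{SV}
M.~Spradlin and A.~Volovich.
\newblock From twistor string theory to recursion relations.
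\newblock {\em Phys. Rev. D}, 80:085022, 2009.

\bibitem{Var}
A.~Varchenko.
\newblock Critical points of the product of powers of linear functions and families of bases of singular vectors.
\newblock {\em Compositio Math.}, 97(3):385--401, 1995.

\bibitem{Wei}
S.~Weinzierl.
\newblock On the solutions of the scattering equations.
\newblock {\em J. High Energy Phys.}, (04):092, 2014.

\end{thebibliography}

\end{document}
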